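# A Magnus theorem for one-relator extensions of torsion-free groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that, for a torsion-free group $G$, a word in $G*\langle t\rangle$ of exponent sum $\pm1$ is determined by its normal closure up to conjugacy and inversion. This fails for every group with torsion. The case of the word $gt$ is the surjectivity theorem of Cohen and Rourke. More generally, we prove the result in any free product of two torsion-free groups, for words not conjugate into a factor which map to a non-power in a free group. We also solve the surjectivity problem when $\langle t\rangle$ is replaced by any torsion-free group with an infinite cyclic quotient.

## 1 Introduction

Call an element $w$ of a group $\Gamma$ *unimodular* if some homomorphism $\Gamma\to\mathbb Z$ takes $w$ to $1$. Call it *indivisible* if some homomorphism from $\Gamma$ to a free group takes $w$ to an element which is not a proper power. The identity counts as a proper power, and unimodular elements are indivisible. We write $\langle\langle w\rangle\rangle$ for the normal closure of $w$, and $u\sim w$ for conjugacy. Our main result is the following.

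**Main Theorem.** *Let $A$ and $B$ be torsion-free groups, and let $w$ be an indivisible element of $A*B$ which is not conjugate into $A$ or $B$. If $u\in A*B$ and $\langle\langle u\rangle\rangle=\langle\langle w\rangle\rangle$, then $u$ is conjugate to $w$ or $w^{-1}$.*

For a free group $F$, the *content* of $w\in G*F$ is its image in $F$ when $G$ is killed. In this setting the torsion hypothesis is exactly what is needed.

**Corollary 1.** *Let $F$ be a non-trivial free group. The following are equivalent for a group $G$.*

(i) *$G$ is torsion-free.*

(ii) *If $u,w\in G*F$ have the same normal closure and the content of $w$ is not a proper power, then $u\sim w^{\pm1}$.*

**Proof.** Assume (i). By the theorem of Magnus quoted below, the content of $u$ is not a proper power either. If one of $u,w$ is not conjugate into a factor, apply the Main Theorem. Otherwise both are conjugate to their contents, and Magnus's theorem applies again. The converse is proved in Section 7. ∎

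**Corollary 2.** *Let $X$ be a finite connected CW complex with torsion-free fundamental group, and let $Y$ be the wedge of $X$ with finitely many circles. Form $Y_u$ and $Y_w$ by attaching a 2-cell to $Y$ along $u$ and $w$ respectively, where the content of $w$ is not a proper power. If the identity of $Y$ extends to a map $Y_u\to Y_w$ inducing an isomorphism on $\pi_1$, then $Y_u$ and $Y_w$ are simple-homotopy equivalent relative to $Y$.*

**Proof.** The two words have the same normal closure. By Corollary 1 the attaching maps are freely homotopic up to a reflection, so [4, Section 5] applies. ∎

The same methods give the following.

**Surjectivity Theorem.** *Let $A$ and $B$ be torsion-free groups, where $B$ has an infinite cyclic quotient, and let $w\in A*B$ not be conjugate into $B$. If the natural map $A\to (A*B)/\langle\langle w\rangle\rangle$ is onto, then $B$ is infinite cyclic and $w\sim at$ for some $a\in A$ and some generator $t$ of $B$.*

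### Background

Let $G$ be torsion-free and let $q\colon G\to (G*\langle t\rangle)/\langle\langle w\rangle\rangle$ be the natural map. Klyachko [10] proved that $q$ is injective if $t$ has exponent sum $\pm1$ in $w$. Cohen and Rourke [5] proved that $q$ is onto only if $w\sim gt^{\pm1}$ for some $g\in G$.

Their theorem is a case of Corollary 1. If $q$ is onto, then the exponent sum is $\pm1$ and some $gt$ lies in $\langle\langle w\rangle\rangle$. The injectivity of $q$ then gives $\langle\langle w\rangle\rangle=\langle\langle gt\rangle\rangle$. So their theorem says that the words $gt$ are determined by their normal closures. Corollary 1 says the same of every word of exponent sum $\pm1$, and allows any number of new generators. The model for such statements is classical.

**Theorem** (Magnus [16]). *Two elements of a free group with the same normal closure are conjugate up to inversion.*

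Edjvet [6] extended this to elements of a free product of two locally indicable groups which are not conjugate into a factor. Our factors need not have any cyclic quotient or any ordering.

For torsion-free $G$ and unimodular $w$, the closest earlier results are two strengthenings of [5]. Klyachko [11] proved that $(G*\langle t\rangle)/\langle\langle w\rangle\rangle$ is non-abelian simple only if $w\sim gt^{\pm1}$. Forester and Rourke [8] proved that $\langle\langle w\rangle\rangle$ contains no non-trivial word of lower complexity than $w$. Their complexity depends only on the sequence of exponents of $t$, so it does not distinguish $w$ from other words of the same shape. The Minimality Theorem of Section 4 uses a finer complexity and settles the case of equality: up to conjugacy, $w$ is the *unique* simplest word of its exponent sum in $\langle\langle w\rangle\rangle$.

Words whose content is not a proper power were studied by Klyachko [12, 13]. For recent progress on injectivity see Chen [2], Chen and Lodha [3], and the preprint [17], which treats the Kervaire conjecture for all groups. These papers are not used in our proofs.

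We use Klyachko's timetable for cars and his algebraic trick, and the following form of his theorem. Write $x^y=y^{-1}xy$. An element $x$ is *free relative to* a subgroup $P$ if it has infinite order and $\langle x,P\rangle=\langle x\rangle*P$.

**Theorem** (Klyachko [10]; see [7, Theorem 4.1]). *Let $\phi\colon P\to P'$ be an isomorphism between subgroups of a group $H$, and let $r\ge0$. Let $a_i,b_i,c\in H$, with each $a_i$ free relative to $P$ and each $b_i$ free relative to $P'$. Then $H$ embeds naturally in*
$$\langle H,t\mid p^t=p^\phi\ (p\in P),\ \ b_0a_0^t\cdots b_ra_r^t\,ct=1\rangle .$$

### Outline of the paper

Section 2 turns a consequence $u$ of $w$ into a cell subdivision of the 2-sphere. In Section 3 we bound the length of $u$ from below by a curvature count, and analyse the case of equality. This is the main new step. Section 4 deduces the Minimality Theorem, and Section 5 proves the Main Theorem by induction from it. Section 6 proves the Surjectivity Theorem. Section 7 treats groups with torsion and states what remains open.

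## 2 The cell subdivision lemma

The following hypotheses are in force in this section and the next.

**Working hypotheses.** *Let $\phi\colon P\to P'$ be an isomorphism between subgroups of a group $H$, and let $\Gamma=\langle H,t\mid p^t=p^\phi\ (p\in P)\rangle$. Put $P_i=P'$ for even $i$ and $P_i=P$ for odd $i$. Let*
$$w=x_0x_1^t\,x_2x_3^t\cdots x_{L-1}x_L^t\,ct,$$
*where $L\ge1$ is odd, $c\in H$, and each $x_i\in H$ is free relative to $P_i$.*

As a cyclic word, $w$ is
$$e_0\,x_0\,e_1\,x_1\cdots e_L\,x_L\,e_{L+1}\,c,$$
where $e_j$ is the letter $t$ for even $j$ and $t^{-1}$ for odd $j$.

A *diagram* is a cell subdivision of the oriented 2-sphere with at least one edge. Its edges are oriented and labelled by elements of $P$, and its corners are labelled by elements of $H$. One face is called *outer* and the others *inner*. Each edge has two *sides* and two *ends*. Sides and corners are inner or outer according to the face they belong to. A vertex is outer if it has an outer corner, and inner otherwise. An edge is inner if both its sides are inner.

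We traverse each face anticlockwise, so that each side *leaves* one corner and *arrives* at the next. The face *reads* the cyclic word formed by its corner labels and by a letter $t$ or $t^{-1}$ for each side, according as the side follows or opposes the orientation of its edge.

We go round each vertex clockwise. Each corner is then followed by an end of the edge along which its side leaves. This end is followed by the corner at which the other side of that edge arrives. The *vertex word* is the product, in this order, of the corner labels and of one element for each end. For an edge labelled $p$, this element is $p$ at the initial end and $(p^\phi)^{-1}$ at the terminal end.

A corner is *straight* if it lies between two equal letters, and *turning* otherwise. The two ends beside a turning corner are both initial or both terminal. Passing clockwise over a straight corner of type $tt$ takes us from a terminal end to an initial end, and one of type $t^{-1}t^{-1}$ does the opposite. Hence *the two types of straight corner alternate round each vertex*.

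A diagram is *admissible* if

(a) each inner face reads $w$ (a *positive* face) or $w^{-1}$ (a *negative* face);

(b) no edge labelled $1$ has as its sides $e_j$ on a positive face and $e_j^{-1}$, with the same $j$, on a negative face;

(c) the word at each inner vertex is trivial in $H$.

An inner vertex of an admissible diagram cannot have valence one. Its only corner would be turning, and (c) would give $x_i\in P_i$ for some $i$.

**Cell subdivision lemma.** *Suppose that $\langle\langle w\rangle\rangle$ contains*
$$u=y_0y_1^t\cdots y_{M-1}y_M^t\,c't, \tag{1}$$
*where $M\ge-1$ is odd, $c'\in H$ and $y_i\in H\setminus P_i$. (For $M=-1$ this means $u=c't$.) Then there is an admissible diagram in which the outer face reads $u^{-1}$, every vertex word is trivial, and no vertex has valence one. If this diagram has just one inner face, then $u\sim w$.*

**Proof.** This is the standard construction; compare [9], [5, Section 2] and [11, Lemmas 5 and 6]. Take a connected complex $Y$ with fundamental group $H$. Attach a loop $t$, a 2-cell along $w$, and a 2-cell along $p^t(p^\phi)^{-1}$ for each $p\in P\setminus\{1\}$.

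Make a null-homotopy of $u$ transverse to the centres of the new 2-cells and to the midpoint of $t$. This gives a picture in a disc, consisting of small discs which read relators or their inverses, together with disjoint transversely oriented arcs and closed curves. Regard the complement of the disc in $S^2$ as one more disc, reading $u^{-1}$. Choose the picture with the fewest small discs and, subject to that, the fewest closed curves.

The picture is connected. Otherwise some simple closed curve in its complement separates part of it from the outside disc. This curve represents an element of $H$ which dies in $\Gamma/\langle\langle w\rangle\rangle$. By Klyachko's theorem it is null-homotopic in $Y$, so that part of the picture can be removed.

No arc joins the letter $e_j$ of a $w$-disc to the letter $e_j^{-1}$ of a $w^{-1}$-disc, since such a pair cancels. No arc joins two discs of the type $p^t(p^\phi)^{-1}$, since these can be merged into one such disc or none. By connectedness, no disc of this type is joined to itself. So we can replace each of them, together with its two arcs, by a single arc labelled $p$. Label all other arcs $1$.

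The dual cell subdivision satisfies (a) and (b). Its vertex words are trivial because the regions of the picture map to $Y$. At a vertex of valence one, some $x_i$ or $y_i$ would lie in $P_i$, so there is no such vertex. If there is just one inner face, the picture shows that $u\sim w^{\pm1}$ in $\Gamma$, and the exponent sum of $t$ fixes the sign. ∎

## 3 The key technical theorem

Consider an admissible diagram. We give its inner sides *times* in $\mathbb Z/2L$, following Klyachko's timetable [10]. Instead of counting crashes we convert the times into weights, in the spirit of the comotions of [11] and the turn costs of [2].

The side $e_j$ of a positive face leaves at time $j-1$ and arrives at time $j$. The side $e_j^{-1}$ of a negative face leaves at time $-j$ and arrives at time $1-j$. Thus:

- a turning corner $x_i^{\pm1}$ is reached and left at the same time $\pm i$;
- the corner $c$ is reached at time $L+1$ and left at time $-1$;
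- the corner $c^{-1}$ is reached at time $1$ and left at time $-L-1$.

Initial ends of edges are always visited at odd times, and terminal ends at even times.

At an end of an inner edge, one side leaves at some time $\delta$ and the other arrives at some time $\alpha$. Give this end the *weight* $\omega\in\{0,\dots,L-1\}$ for which
$$2\omega\equiv\delta-\alpha \pmod{2L}.$$
The weight $\omega'$ of the other end satisfies $2\omega'\equiv(\alpha-1)-(\delta+1)$, so $\omega+\omega'=L-1$. Give each end of every other edge the weight $(L-1)/2$.

We make two observations about consecutive inner corners at a vertex.

**(A)** *If two straight inner corners have only turning inner corners between them, then the ends between them have total weight at least $L-1$.* Indeed, one is $c$ and the other is $c^{-1}$. Twice the total weight telescopes to $-1-1$ or to $(-L-1)-(L+1)$ modulo $2L$. So the total weight is $-1$ modulo $L$.

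**(B)** *Suppose that $k\geq1$ consecutive inner corners are turning and that the ends between them have weight $0$. Together with the ends on either side, they contribute to the vertex word a product*
$$p_0x_i^{\epsilon_1}p_1\cdots x_i^{\epsilon_k}p_k,\qquad \epsilon_j=\pm1,\quad p_j\in P_i,\quad p_j\ne1\text{ whenever }\epsilon_j\ne\epsilon_{j+1}, \tag{2}$$
*for a single index $i$.* Indeed, the corners all have the same time, and $\pm i$ modulo $2L$ determines $i\in\{0,\dots,L\}$. The last condition in (2) follows from (b). Note that a product (2) is reduced in $\langle x_i\rangle*P_i$, so it does not lie in $P_i$.

**Lemma 1.** *Suppose that an admissible diagram has no vertex of valence one, and that its outer face has $T$ turning corners and $S\le1$ straight corners. Then $T\ge2L$ if $S=0$, and $T\ge L+1$ if $S=1$.*

*If equality holds, then at each outer vertex:*

- *there is exactly one outer corner;*
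- *there is one straight inner corner if the outer corner is straight, and none otherwise;*
- *all ends of inner edges have weight $0$.*

**Proof.** Let $\sigma(v)$ be the number of straight inner corners at $v$, and let $\Omega(v)$ be the total weight of the ends at $v$. Put
$$\kappa(v)=L-\Omega(v)+\tfrac{L-2}{2}\,\sigma(v).$$
Suppose there are $V$ vertices, $E$ edges and $f$ inner faces. Then $V-E+f=1$ and $2E=(L+2)f+T+S$, and each inner face has one straight corner. Hence
$$\sum_v\kappa(v)=LV-(L-1)E+\tfrac{L-2}{2}f=L+\tfrac{T+S}{2}. \tag{3}$$

*Inner vertices.* If $\sigma(v)>0$ then $\sigma(v)\geq 2$, and (A) gives $\kappa(v)\le L-\sigma(v)L/2\le0$. If $\sigma(v)=0$, then $\Omega(v)$ is a multiple of $L$ by telescoping. It is not zero, by (B) and (c). So again $\kappa(v)\le0$.

*Vertices with one outer corner.* The two ends beside this corner are distinct and have total weight $L-1$. Let $\Omega'$ be the total weight of the remaining ends, and write $\sigma=\sigma(v)$. Then
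$$\kappa(v)=1-\Omega'+\tfrac{L-2}2\,\sigma .$$
If $\sigma\ge1$, then $\Omega'\ge(\sigma-1)(L-1)$ by (A), and so $\kappa(v)\le L-\sigma L/2$.

If the outer corner is turning, then $\sigma$ is even. Hence $\kappa(v)\le1$, with equality only if $\sigma=0$ and $\Omega'=0$. If it is straight, then $\sigma$ is odd. Hence $\kappa(v)\le L/2$, with equality only if $\sigma=1$ and $\Omega'=0$.

*Vertices with $k\ge2$ outer corners.* The inner corners fall into maximal runs. Assign to each run the ends within it and the end which follows it. A run without straight corners makes a non-positive contribution to $\kappa(v)$. By (A), a run with $\sigma\ge1$ straight corners contributes at most
$$-(\sigma-1)(L-1)-\tfrac{L-1}2+\tfrac{L-2}2\,\sigma=\tfrac{L-1-\sigma L}{2}<0 .$$
The remaining $k$ ends follow outer corners. Hence $\kappa(v)\le L-k(L-1)/2\le1$.

Now allow $1$ for each turning outer corner and $L/2$ for a straight one. We have shown that $\kappa(v)$ is at most the total allowance at $v$. The inequality is strict when $v$ has two or more outer corners, since $S\le1$. By (3),
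$$L+\tfrac{T+S}2\le T+\tfrac{SL}2,\qquad\text{that is,}\qquad T\ge 2L-S(L-1).$$
Equality forces equality at every vertex, which gives the remaining assertions. ∎

In the case of equality, every edge of the outer face has an inner side. Otherwise an end of that edge would lie between two outer corners. These would have to coincide, giving a vertex of valence one.

**Key Technical Theorem.** *Assume the working hypotheses, and let $u\in\langle\langle w\rangle\rangle$ be as in (1). Then $M\ge L$.*

*If $M=L$ and $u\not\sim w$, then each $y_i$ is a product of the form (2) with the same index $i$. Moreover, for $i=0$ or for $i=L$, both signs occur among the exponents $\epsilon_j$.*

**Proof.** Take the diagram given by the cell subdivision lemma. It has $S=1$ and $T=M+1$, so $M\ge L$ by Lemma 1.

Suppose that $M=L$, so that equality holds in Lemma 1. The outer corners labelled $c'^{-1},y_0^{-1},\dots,y_L^{-1}$ lie at distinct vertices $v_*,v_0,\dots,v_L$. Inner sides run from $v_*$ to $v_0$, from each $v_i$ to $v_{i+1}$, and from $v_L$ to $v_*$.

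The outer corner at $v_*$ has type $t^{-1}t^{-1}$. So the unique straight inner corner at $v_*$ is the corner $c$ of a positive face $D$. The ends of inner edges at $v_*$ have weight $0$, so the inner side from $v_*$ to $v_0$ leaves at time $-1$.

The same vanishing of weights at $v_0,v_1,\dots$ shows inductively that every inner corner at $v_i$ has time $i$. The vertex word at $v_i$ is trivial, so (B) expresses $y_i$ as a product (2) with index $i$.

It remains to prove that $u\sim w$, assuming that neither $v_0$ nor $v_L$ has inner corners of both signs.

The inner sides joining two turning corners are $e_1,\dots,e_L$ and their inverses. They leave at the $2L$ distinct times $0,\dots,L-1$ and $-1,\dots,-L$. Hence the inner sides from $v_0$ to $v_1$ and from $v_{L-1}$ to $v_L$ are the sides $e_1$ and $e_L$ of positive faces. By our assumption, all inner corners at $v_0$ and $v_L$ therefore belong to positive faces.

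It follows that the inner side from $v_*$ to $v_0$ is an $e_0$, and the one from $v_L$ to $v_*$ is an $e_{L+1}$. Each has a straight corner at $v_*$, so both belong to $D$, and $v_*$ has valence two.

Suppose that $D$ is not the only inner face. Delete $v_*$ and its two edges, merging $D$ into the outer face. The result is an admissible diagram whose outer face has $2L$ corners, all turning. (The labels of outer corners no longer matter.)

The new diagram has no vertex of valence one. Such a vertex would be outer, and deleting it with its edge would reduce $T$ by two while keeping $S=0$. Since an inner face remains, repeating this would end in a diagram contradicting Lemma 1. So equality holds in Lemma 1 for the new diagram as well.

Consider the edge which carried the side $e_1$ of $D$. It now lies on the outer face, so its other side is inner. That side arrives at $v_0$, at the corner $x_0$ of a positive face. It is therefore an $e_0$, and it leaves from a straight inner corner at an outer vertex. This contradicts the equality statement of Lemma 1.

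Thus $D$ is the only inner face, and $u\sim w$ by the cell subdivision lemma. ∎

## 4 The minimality theorem

We first record the algebra needed to apply Section 3. For an element $x$ of a free product $Q*Z$, let $|x|$ be the number of syllables from $Z$ in its normal form.

**Lemma 2.** *Let $Q*Z$ be torsion-free and let $x\notin Q$. Suppose that $y=q_0x^{\epsilon_1}q_1\cdots x^{\epsilon_k}q_k$, where $k\ge1$, $\epsilon_j=\pm1$, $q_j\in Q$, and $q_j\ne1$ whenever $\epsilon_j\ne\epsilon_{j+1}$. Then $|y|\ge|x|$, and the inequality is strict if both signs occur. In particular, $x$ is free relative to $Q$.*

**Proof.** Replacing $x$ by an element of $QxQ$ preserves $|x|$, the signs $\epsilon_j$, and the condition on the $q_j$. So we may assume that $x$ begins and ends with syllables from $Z$.

Write its normal form as $g^{-1}hg$. Here $h$ is either a single syllable, or has first and last syllables in the same factor with non-trivial product. In both cases, for $n\ne0$, the element $x^n=g^{-1}h^ng$ begins and ends in $Z$ and satisfies $|x^n|\ge|x|$. Torsion-freeness is used in the first case.

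Collect $y$ into non-zero powers of $x$ separated by non-trivial elements of $Q$. There is no cancellation between these, so each power contributes at least $|x|$ to $|y|$. If both signs occur, there are at least two such powers. ∎

Now let $G$ and $B$ be torsion-free. Let $\operatorname{ex}\colon G*B\to\mathbb Z$ be a homomorphism which kills $G$, and let $t\in B$ have $\operatorname{ex}(t)=1$. Put $K=B\cap\ker\operatorname{ex}$ and $G_i=G^{t^i}$. The kernel of $\operatorname{ex}$ is the free product of $K$ and all the $G_i$. Put
$$H_{-1}=K,\qquad H_s=K*G_0*\cdots*G_s\quad(s\ge0).$$
For each $s\ge0$, the group $G*B$ is the HNN extension of $H_s$ with stable letter $t$ and associated subgroups $P=H_{s-1}$ and $P'=H_{s-1}^t$. Moreover
$$H_s=P*G_s=P'*G_0. \tag{4}$$

Let $\operatorname{ex}(w)=1$. An *expression* for $w$ is a conjugate of $w$ written as
$$x_0x_1^t\cdots x_{L-1}x_L^t\,ct,\qquad s\ge0,\quad L\ge-1\text{ odd},\quad x_i,c\in H_s .$$
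One always exists, with $L=-1$ and $s$ large. The *complexity* of an expression is the triple $(s,L,\sum_i|x_i|)$. Here $|x_i|$ is computed in the decomposition (4) which has $Q=P_i$. The complexity of $w$ is the lexicographically least complexity of an expression for $w$.

The next lemma is Klyachko's algebraic trick; compare [11, Lemma 2].

**Lemma 3.** *In an expression of least complexity, $x_i\notin P_i$ for every $i$, and $L\ge1$ unless $s=0$. Hence such an expression satisfies the working hypotheses unless $w$ is conjugate to an element of $H_0t$.*

**Proof.** If $s\ge1$, every element of $H_s$ is a product of elements of $H_{s-1}$ and $H_{s-1}^t$. So an expression with $L=-1$ can be rewritten with smaller $s$.

We next show that $L$ can be reduced by two if some $x_i$ lies in $P_i$.

- If $i$ is odd, then $x_{i-1}x_i^tx_{i+1}\in H_s$, where $x_{L+1}$ means $c$.
- If $i>0$ is even and $x_i=p^t$ with $p\in P$, then $x_{i-1}^tx_ix_{i+1}^t=(x_{i-1}px_{i+1})^t$.
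- If $x_0=p^t$ with $p\in P$, conjugate the initial factor $(px_1)^t$ to the end, where $ct(px_1)^t=(cpx_1)t$.

The last assertion follows from Lemma 2 and (4). ∎

**Minimality Theorem.** *Let $u,w\in G*B$ satisfy $\operatorname{ex}(u)=\operatorname{ex}(w)=1$. Suppose that $B=\langle t\rangle$, or that $w$ is not conjugate to an element of $H_0t$. If $u\in\langle\langle w\rangle\rangle$ and $u\not\sim w$, then $u$ has strictly greater complexity than $w$.*

**Proof.** First suppose that $B=\langle t\rangle$ and $w\sim gt$ with $g\in G$. Then $w$ has the least possible complexity $(0,-1,0)$. If $u$ has this complexity too, then $u\sim g't$ with $g'\in G$. Since $G\cap\langle\langle gt\rangle\rangle=1$, we get $g'=g$, contrary to assumption.

In all other cases a least expression for $w$, of complexity $(s,L,\ell)$, satisfies the working hypotheses. Suppose that $u$ has a least expression of complexity $(s',M,\ell')\le(s,L,\ell)$.

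If $s'<s$, then $u\sim c't$ with $c'\in H_{s'+1}\subseteq H_s$. The Key Technical Theorem rules this out. So $s'=s$ and $M\le L$, and by Lemma 3 the expression for $u$ has the form (1).

The Key Technical Theorem now gives $M=L$. Together with Lemma 2, it gives $|y_i|\ge|x_i|$ for all $i$, with strict inequality for $i=0$ or $i=L$. Hence $\ell'>\ell$, a contradiction. ∎

Complexities are well ordered. So in $G*\langle t\rangle$ there is no infinite strictly increasing chain of normal closures of words of exponent sum one.

## 5 Proof of the main theorem

We pass from unimodular to indivisible elements by the induction of Magnus, in its HNN form [15, Section IV.5].

Say that $w\in\Gamma$ has *depth* $0$ if it is unimodular. Say that it has depth at most $d+1$ if it has depth at most $d$ in $\Gamma$, or lies in the kernel of an epimorphism $\Gamma\to\mathbb Z$ and has depth at most $d$ in that kernel.

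**Lemma 4.** (i) *If $\theta\colon\Delta\to\Gamma$ is a homomorphism and $\theta(v)$ has depth at most $d$, then so has $v$.*

(ii) *Indivisible elements have finite depth.*

**Proof.** Part (i) follows by induction on $d$. For an epimorphism $\chi\colon\Gamma\to\mathbb Z$, the kernel of $\chi\theta$ is either $\Delta$ or the kernel of an epimorphism $\Delta\to\mathbb Z$.

For (ii) it suffices, by (i), to consider a loop $\beta$ in a graph $X$ which does not represent a proper power. The fundamental group of the image of $\beta$ is a retract of $\pi_1X$. So, again by (i), we may replace $X$ by that image. If $\pi_1X$ is now cyclic, then $\beta$ generates it and has depth $0$.

Otherwise some epimorphism $\pi_1X\to\mathbb Z$ kills $\beta$. Lift $\beta$ to the corresponding cover, where it is still not a proper power. The image of the lift has more cells than $X$, since otherwise it would be a section of the cover. The number of cells is at most twice the length of $\beta$, so this process terminates. ∎

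We need a device which puts any free product into the setting of Section 4. Let $\Gamma=A*B$ be torsion-free, let $\chi\colon\Gamma\to\mathbb Z$ be onto, and choose $t\in\Gamma$ with $\chi(t)=1$. Put
$$\Gamma^+=\langle z\rangle*\Gamma,$$
where $\langle z\rangle$ is infinite cyclic. Let $\rho\colon\Gamma^+\to\Gamma$ be the retraction which kills $z$. We apply Section 4 to $\Gamma^+$, with $\langle z\rangle$ in place of $G$, with $\Gamma$ in place of $B$, and with $\operatorname{ex}=\chi\rho$. Thus $K=\ker\chi$.

Let $\gamma=z^tz$, and define $\iota\colon\Gamma\to\Gamma^+$ by $\iota(a)=a^\gamma$ for $a\in A$ and $\iota(b)=b$ for $b\in B$. Then $\rho\iota$ is the identity. If $v=a_1b_1\cdots a_nb_n$ is cyclically reduced in $A*B$, then
$$\iota(v)=\prod_{i=1}^n z^{-1}\cdot t^{-1}\cdot z^{-1}\cdot(ta_it^{-1})\cdot z\cdot t\cdot z\cdot b_i$$
is cyclically reduced in $\langle z\rangle*\Gamma$, and has at least two syllables in $\Gamma\setminus K$. Consequently:

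**(C)** *If $v$ is not conjugate into $A$ or $B$, then $\iota(v)$ is not conjugate to any element of $H_0$ or of $H_0t$.*

The next lemma is a Freiheitssatz. For $G*F$, the injectivity of $G$ is due to Klyachko [12]. We need both factors, and also a formula from the proof.

**Lemma 5.** *Under the hypotheses of the Main Theorem, $\langle\langle w\rangle\rangle$ meets $A$ and $B$ trivially.*

**Proof.** We use induction on the depth $d$ of $w$. If $d=0$, choose $\chi$ with $\chi(w)=1$. If $d>0$, choose $\chi$ so that $w$ lies in $\ker\chi$ and has depth less than $d$ there. Let $N$ be the normal closure of $\iota(w)$ in $\Gamma^+$. We first show that $N\cap K=1$.

If $d=0$, a least expression for $\iota(w)$ satisfies the working hypotheses, by (C) and Lemma 3. Klyachko's theorem then gives $N\cap H_s=1$.

If $d>0$, choose a conjugate $w'$ of $\iota(w)$ in $H_s$, with $s\ge0$ as small as possible. By (C), $s\ge1$. By minimality, $w'$ is not conjugate into a factor of either decomposition (4). The map $\rho$ sends $H_s$ into $\ker\chi$ and sends $w'$ to a $\Gamma$-conjugate of $w$. Hence $w'$ is indivisible in $H_s$ and, by Lemma 4, has depth less than $d$ there.

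By induction, both $H_{s-1}$ and $H_{s-1}^t$ embed in the quotient of $H_s$ by $w'$. So $\Gamma^+/N$ is an HNN extension of that quotient, and
$$N\cap H_s=\langle\langle w'\rangle\rangle_{H_s},\qquad N\cap H_{s-1}=1. \tag{5}$$
Here the subscript indicates the group in which the normal closure is taken.

In both cases $N\cap K=1$. Thus $N\cap\Gamma$ is a normal subgroup of $\Gamma$ which meets the commutator subgroup trivially. It is therefore central in the non-trivial free product $A*B$, and so it is trivial. The lemma follows, since $\iota$ is injective and $\iota(A)$ and $\iota(B)$ are conjugate into $\Gamma$. ∎

With Lemma 5 established, the argument for (5) applies to every indivisible element of $\ker\chi$ which is not conjugate into $A$ or $B$, whatever its depth. Here $\chi\colon\Gamma\to\mathbb Z$ may be any epimorphism, and indivisibility is meant in $\Gamma$.

**Proof of the Main Theorem.** By Lemma 5, $u$ is not conjugate into a factor. It is also indivisible. Indeed, under any homomorphism to a free group the images of $u$ and $w$ have the same normal closure, so Magnus's theorem applies to them.

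We use induction on the depth $d$ of $w$, and choose $\chi$ as in the proof of Lemma 5. The elements $\iota(u)$ and $\iota(w)$ have the same normal closure $N$ in $\Gamma^+$. It suffices to show that they are conjugate up to inversion, since we can then apply $\rho$.

Suppose that $d=0$. Then $\chi(u)=\pm1$, and after inverting $u$ we may assume that $\chi(u)=1$. By (C), the Minimality Theorem applies to $\iota(u)$ and $\iota(w)$ in either order. If they were not conjugate, each would have greater complexity than the other.

Suppose that $d>0$. Then $\chi(u)=0$. Choose conjugates $w'\in H_s$ of $\iota(w)$ and $u'\in H_{s'}$ of $\iota(u)$, with $s$ and $s'$ as small as possible. The second equation of (5), applied to $w$ and to $u$, gives $s'\ge s$ and $s\ge s'$. The first equation then shows that $u'$ and $w'$ have the same normal closure in $H_s=H_{s-1}*G_s$.

In this free product of torsion-free groups, $w'$ is indivisible, has depth less than $d$, and is not conjugate into a factor. By induction, $u'\sim w'^{\pm1}$. ∎

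## 6 The surjectivity problem

We now prove the Surjectivity Theorem. Use the notation of Section 4 with $A$ in place of $G$, where $\operatorname{ex}$ kills $A$ and maps $B$ onto $\mathbb Z$. Surjectivity forces $\operatorname{ex}(w)=\pm1$, and we may assume that $\operatorname{ex}(w)=1$.

Let $k\in K$. By surjectivity there is $a\in A$ such that $u=akt$ lies in $\langle\langle w\rangle\rangle$. We claim that $a\ne1$ and $u\sim w$.

The element $u$ has the least possible complexity. So the Minimality Theorem shows that $w$ is conjugate to an element of $H_0t$. As $w$ is not conjugate into $B$, we may take
$$w=k_0a_1k_1\cdots a_nk_nt,$$
where $n\ge1$, $a_i\in A\setminus\{1\}$, $k_i\in K$, and $k_i\ne1$ for $0<i<n$.

Put $G=A*\langle z\rangle$. Define $\eta\colon A*B\to G*B$ by $\eta(x)=z^{-1}x^tz$ for $x\in A$ and $\eta(b)=b$ for $b\in B$. The map which fixes $A$ and $B$ and sends $z$ to $t^{-1}$ is a left inverse of $\eta$. We have
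$$\eta(w)=(k_0z^{-1})\,a_1^t\,(zk_1z^{-1})\,a_2^t\cdots a_n^t\,(zk_n)\,t,\qquad \eta(u)=z^{-1}a^t\,(zk)\,t .$$
By Lemma 2, the first word satisfies the working hypotheses with $H=K*G$, $P=P'=K$ and $L=2n-1$.

If $a=1$, then $\eta(u)=kt$ has the form (1) with $M=-1$, contradicting the Key Technical Theorem. So $a\ne1$, and $\eta(u)$ has the form (1) with $M=1$ and $|y_0|=|y_1|=1$. The Key Technical Theorem gives $L=1$.

By Lemma 2, neither $y_i$ can be a product (2) involving both signs, as this would give $|y_i|>|x_i|\ge1$. Hence $\eta(u)\sim\eta(w)$. Applying the left inverse proves the claim.

Thus, for every $k\in K$, the element $w$ is conjugate to a cyclically reduced word of length two whose syllable in $B$ is $kt$. This syllable is an invariant of the conjugacy class. So $K=1$, $B=\langle t\rangle$ and $w\sim at$. ∎

## 7 Torsion, and a question

We complete the proof of Corollary 1. The example is suggested by the non-Hopfian group of Baumslag and Solitar [1].

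Let $g\in G$ have finite order $n\ge2$, and let $t$ belong to a basis of $F$. Put $y=t^g$ and
$$u=t^3y^{-2},\qquad w=t(ty^{-1})^2 .$$
Both words have content $t$. Their cyclically reduced forms in $G*F$ have $4$ and $8$ syllables respectively, so $u\not\sim w^{\pm1}$.

Modulo $w$, put $x=ty^{-1}$. Then $t=x^{-2}$ and $y=x^{-3}$, so $u=1$.

Modulo $u$, we have $(t^2)^g=t^3$. Conjugating $t^{2^n}$ by $g^n=1$ gives $t^{3^n-2^n}=1$. So $t$ and its conjugate $y$ have odd order, and $y\in\langle y^2\rangle=\langle t^3\rangle$. Thus $t$ and $y$ commute, and $w=t^3y^{-2}=1$.

Hence $\langle\langle u\rangle\rangle=\langle\langle w\rangle\rangle$, and (ii) fails. ∎

The other hypothesis of the Main Theorem may well be unnecessary, but we have not been able to remove it.

**Question.** Does the Main Theorem hold without the assumption that $w$ is indivisible?

A positive answer would imply that both factors embed in $(A*B)/\langle\langle w\rangle\rangle$ whenever $A$ and $B$ are torsion-free and $w$ is not conjugate into either. This is the general form of Levin's conjecture [14], which Chen and Lodha [3] proved for left-orderable factors.

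To see the implication, take $w$ cyclically reduced and suppose that $\langle\langle w\rangle\rangle$ meets $A$ non-trivially. Embed $A$ in a torsion-free simple group $A'$. The normal closure of $w$ in $A'*B$ contains $A'$. It is therefore preserved by every automorphism which fixes $B$ pointwise and restricts to an inner automorphism of $A'$. Non-trivial conjugacy classes in $A'$ are infinite, so some such automorphism moves a syllable of $w$ outside the set of syllables of $w^{\pm1}$. The image of $w$ then has the same normal closure as $w$ but is not conjugate to $w^{\pm1}$.
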